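\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE\bf Robin functions and two-point distortion:\\ a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm} {\bf Abstract.} Smoothing the poles of Robin functions on fixed
disks is shown to reduce the two-point distortion theorem of Dubinin and
Vuorinen to the inequality $2ab\le a^2+b^2$. No capacities or asymptotic
expansions are used. One computation gives both parts of the theorem, for any
number of points and with an exact remainder.

\section{Introduction}

The Robin function is the Green function of a mixed boundary value problem: it
vanishes on one part of the boundary and has zero normal derivative on the rest
[DS]. Dubinin and Vuorinen [DV, Theorem 2.1] expressed in its terms two opposite
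distortion inequalities for conformal mappings of finitely connected domains.
Their theorem contains results of Nehari and Pommerenke. Its proof compares
generalized condensers with shrinking plates and depends on a two-term asymptotic
formula for their capacities, valid also for ``almost disks'' [Dub]. An $n$-point
theorem of this type, with the cases of equality, was given by Dubinin and
Prilepkina [DP2].

One can also work directly with Dirichlet integrals of linear combinations of
Robin functions. This approach, in the tradition of Nehari [Neh], goes back to
[DP1]. The shortest version known to us is due to Gulyaeva, Kalmykov and
Prilepkina [GKP, Section 2]; it is written for dimensions at least three and
adapts to the plane. There the integrals diverge at the poles. Balls of radius $r$
are therefore removed, two asymptotic expansions as $r\to0$ are established, and
the divergent terms are cancelled in a separate computation for each inequality.

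In this note the asymptotic analysis is eliminated. We smooth the poles once, in
the same way in both domains. By the mean value property, the logarithm of the
ratio of the two sides of the distortion inequality is then {\it exactly} a
multiple of the difference of two finite Dirichlet integrals. Green's formula
shows that the corresponding mixed integral equals one or the other of them,
according to the hypothesis, and the theorem follows. The only approximations left
serve to integrate by parts without assuming that the image domain has a regular
boundary.

The ingredients are not new. Spreading a point charge radially is a classical
device of electrostatics, associated with Newton and Onsager. For Green functions,
also with mixed boundary conditions, it is used by Duplantier and Sheffield [DuSh].
Restricting a function in one case and extending it by zero in the other is taken
from [DV]. The contribution here is the resulting proof, which is given in
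Section 2. Section 3 records some special cases. We first fix the notation,
following [DV].

Let $B\subset\overline{\mathbf C}$ be a finitely connected domain without isolated
boundary points. We write $\overline B$ for its compactification by prime ends and
put $\partial B=\overline B\setminus B$. The pair $(B,\gamma)$ is {\it admissible}
if $\gamma\subset\partial B$ is closed, nonempty, and has finitely many components,
none of which is a point. Suppose first that $B$ is a bounded domain whose boundary
consists of disjoint analytic Jordan curves, so that $\overline B$ is its usual
closure. For $z_0\in B$ the {\it Robin function} $g(z)=g_B(z,z_0,\gamma)$ is
continuous on $\overline B\setminus\{z_0\}$, continuously differentiable on
$\overline B\setminus(\gamma\cup\{z_0\})$, and satisfies
\[
g=0\ \text{ on }\gamma,\qquad
\frac{\partial g}{\partial n}=0\ \text{ on }\partial B\setminus\gamma,\qquad
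g(z)+\log|z-z_0|\ \text{ is harmonic in }B.
\]
Every admissible pair is conformally equivalent to one of this kind, and its Robin
function is defined by transplantation.

For a real function $\varphi$ put $I(\varphi,E)=\iint_E|\nabla\varphi|^2$; double
integrals are taken with respect to area. Let $T(B,\gamma)$ be the class of bounded,
locally Lipschitz functions $\varphi$ on $B$ which have $I(\varphi,B)<\infty$ and
vanish near $\gamma$, that is, on the part of $B$ lying in some neighborhood of
$\gamma$ in $\overline B$. For a smooth function $u$ and $\varepsilon>0$ we set
\[
u_\varepsilon=\max(u-\varepsilon,0)+\min(u+\varepsilon,0).
\]
Then $|u_\varepsilon-u|\le\varepsilon$, and almost everywhere $\nabla u_\varepsilon$
equals $\nabla u$ on $\{|u|>\varepsilon\}$ and $0$ elsewhere. Since $\nabla u=0$
almost everywhere on $\{u=0\}$, we have $\nabla u_\varepsilon\to\nabla u$ in $L^2$
as $\varepsilon\to0$ whenever $\nabla u\in L^2$. Our only tool is the following
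form of Green's formula.

\vspace{0.4cm} {\bf 1.1. Lemma.} {\it Let $(B,\gamma)$ be admissible,
$B\subset\mathbf C$. Let $u\in C^\infty(B)$ agree outside a compact subset of $B$
with a real linear combination of functions $g_B(\cdot,z_k,\gamma)$, and put
$\rho=-\Delta u$. Then
\begin{equation}\label{green}
\iint_B\nabla u\cdot\nabla\varphi=\iint_B\rho\varphi
\qquad\text{for all }\varphi\in T(B,\gamma).
\end{equation}
Moreover, $u_\varepsilon\in T(B,\gamma)$ for every $\varepsilon>0$, and}
\begin{equation}\label{energy}
I(u,B)=\iint_B\rho u<\infty .
\end{equation}

{\bf Proof.} The function $\rho$ has compact support. The statement is conformally
invariant, as is the measure $\rho\,dxdy$, so we take $B$ bounded with analytic
boundary. The closure $S$ of $\{\varphi\ne0\}$ is a compact subset of
$\overline B\setminus\gamma$, so $\nabla u$ is bounded and uniformly continuous on
$S$. For small $\eta>0$ the domain
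$B_\eta=\{z\in B:\operatorname{dist}(z,\partial B)>\eta\}$ is bounded by curves
parallel to $\partial B$, and with the inner normal $n$
\[
\iint_{B_\eta}(\nabla u\cdot\nabla\varphi-\rho\varphi)
=-\int_{S\cap\partial B_\eta}\varphi\,\frac{\partial u}{\partial n}\,ds .
\]
As $\eta\to0$, the function $\varphi$ and the length of $\partial B_\eta$ stay
bounded. Also $\partial u/\partial n\to0$ uniformly on $S\cap\partial B_\eta$,
because $\partial u/\partial n=0$ on $S\cap\partial B$. This proves (\ref{green}).

Since $u$ is continuous on $\overline B$ and zero on $\gamma$, the set
$\{|u|\ge\varepsilon\}$ is compact in $\overline B\setminus\gamma$. Hence $\nabla u$
is bounded on it and $u_\varepsilon\in T(B,\gamma)$. For $\varphi=u_\varepsilon$
formula (\ref{green}) reads
$I(u,\{|u|>\varepsilon\})=\iint_B\rho u_\varepsilon$, and monotone convergence
gives (\ref{energy}). The lemma is proved.

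\section{The distortion theorem for conformal mappings}

Let $(B,\gamma)$ and $(G,\Gamma)$ be admissible, and let $f$ be a univalent conformal
mapping of $B$ into $G$. As in [DV], put
\[
\delta(\zeta,z;B,\gamma)=e^{-g_B(\zeta,z,\gamma)},\qquad
|Df(z)|=\lim_{\zeta\to z}
\frac{\delta(f(\zeta),f(z);G,\Gamma)}{\delta(\zeta,z;B,\gamma)} .
\]
The image of a set $E\subset\partial B$ is given by boundary correspondence:
$f(E)$ consists of all limit points in $\overline G$ of sequences $f(\zeta_j)$,
where $\zeta_j\in B$ converges in $\overline B$ to a point of $E$. For $n=2$ the
next statement is Theorem 2.1 of [DV].

\vspace{0.4cm} {\bf 2.1. Theorem.} {\it Let $z_1,\dots,z_n\in B$ and let
$t_1,\dots,t_n$ be real. If $f(\gamma)\subset\Gamma$, then
\begin{equation}\label{lower}
\prod_{k=1}^n|Df(z_k)|^{t_k^2}\ \ge\
\prod_{k<l}\left[\frac{\delta(z_k,z_l;B,\gamma)}
{\delta(f(z_k),f(z_l);G,\Gamma)}\right]^{2t_kt_l}.
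\end{equation}
If $f(\partial B\setminus\gamma)\subset\partial G\setminus\Gamma$, then
\begin{equation}\label{upper}
\prod_{k=1}^n|Df(z_k)|^{t_k^2}\ \le\
\prod_{k<l}\left[\frac{\delta(z_k,z_l;B,\gamma)}
{\delta(f(z_k),f(z_l);G,\Gamma)}\right]^{2t_kt_l}.
\end{equation}
When $z_k=z_l$, the quotient stands for its limit $1/|Df(z_k)|$.}

\vspace{0.4cm} {\bf Proof.} The hypotheses and conclusions are conformally
invariant. We map $G$ onto a bounded domain and replace $B$ by its image there.
Thus we may assume that $B\subset G\subset\mathbf C$ and $f(z)=z$, where $\gamma$ is
still a set of prime ends of $B$. The difference
\[
K(z,\zeta)=g_G(z,\zeta,\Gamma)-g_B(z,\zeta,\gamma)
\]
is harmonic in $z$ throughout $B$, since the poles cancel. It is symmetric because
Robin functions are (see Remark 2.2). We have $|Df(z_k)|=e^{-K(z_k,z_k)}$, and the
quotient in the theorem is $e^{K(z_k,z_l)}$. So (\ref{lower}) says $Q\le0$ and
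(\ref{upper}) says $Q\ge0$, where
\[
Q=\sum_{k,l=1}^n t_kt_lK(z_k,z_l).
\]

Fix $a>0$ so that the disks $|z-z_k|\le a$ lie in $B$, and fix a smooth radial
function $\lambda$ on $\mathbf C$ with $\lambda(z)=\log|z|$ for $|z|\ge a$. Define
\begin{align*}
u(z)&=\sum_k t_k\bigl[g_B(z,z_k,\gamma)+\log|z-z_k|-\lambda(z-z_k)\bigr],
\qquad z\in B,\\
v(z)&=\sum_k t_k\bigl[g_G(z,z_k,\Gamma)+\log|z-z_k|-\lambda(z-z_k)\bigr],
\qquad z\in G.
\end{align*}
Lemma 1.1 applies to $u$ in $(B,\gamma)$ and to $v$ in $(G,\Gamma)$, with the same
function $\rho(z)=\sum_k t_k\Delta\lambda(z-z_k)$. Now $\Delta\lambda$ is radial,
vanishes for $|z|\ge a$, and has integral $2\pi$ by the divergence theorem. The
function $v-u=\sum_l t_lK(\cdot,z_l)$ is harmonic in $B$. Hence (\ref{energy}) and
the mean value property give
\begin{equation}\label{key}
I(v,G)-I(u,B)=\iint_B\rho\,(v-u)=2\pi\sum_k t_k(v-u)(z_k)=2\pi Q .
\end{equation}
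On the other hand, the mixed integral $J=\iint_B\nabla u\cdot\nabla v$ satisfies
\begin{equation}\label{cauchy}
2J\le I(u,B)+I(v,G).
\end{equation}
It remains to evaluate $J$.

Let $f(\gamma)\subset\Gamma$. The function $v_\varepsilon\in T(G,\Gamma)$ vanishes
near $\Gamma$, so its restriction to $B$ vanishes near $\gamma$ and belongs to
$T(B,\gamma)$. By (\ref{green}) for $u$,
\[
J=\lim_{\varepsilon\to0}\iint_B\nabla u\cdot\nabla v_\varepsilon
=\lim_{\varepsilon\to0}\iint_B\rho v_\varepsilon=\iint_G\rho v=I(v,G).
\]
Now (\ref{cauchy}) and (\ref{key}) give $Q\le0$.

Let $f(\partial B\setminus\gamma)\subset\partial G\setminus\Gamma$. In $\overline B$
the set $\{u_\varepsilon\ne0\}$ accumulates only at points of
$B\cup(\partial B\setminus\gamma)$. As $\overline B$ is compact, in $\overline G$ this
set accumulates only at points of $B\cup(\partial G\setminus\Gamma)$. Thus
$u_\varepsilon$, extended by zero, vanishes near every point of
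$(G\setminus B)\cup\Gamma$ and belongs to $T(G,\Gamma)$. By (\ref{green}) for $v$,
\[
J=\lim_{\varepsilon\to0}\iint_G\nabla v\cdot\nabla u_\varepsilon
=\lim_{\varepsilon\to0}\iint_G\rho u_\varepsilon=\iint_B\rho u=I(u,B).
\]
Now (\ref{cauchy}) and (\ref{key}) give $Q\ge0$. The theorem is proved.

\vspace{0.4cm} {\bf 2.2. Remark.} The symmetry of the Robin function is classical,
and it also follows from Lemma 1.1. For $z_1\ne z_2$ take the two disks disjoint,
and let $p$ and $q$ be the first and second square brackets in the definition of
$u$. Formula (\ref{green}) for $p$ with $\varphi=q_\varepsilon$, $\varepsilon\to0$,
and the mean value property yield
\[
\iint_B\nabla p\cdot\nabla q=2\pi q(z_1)=2\pi g_B(z_1,z_2,\gamma).
\]
The left side is unchanged when $z_1$ and $z_2$ are interchanged.

\vspace{0.4cm} {\bf 2.3. Remark.} The difference of the two sides of
(\ref{cauchy}) is $I(v-u,B)+I(v,G\setminus B)$. Put
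$U=\sum_k t_kg_B(\cdot,z_k,\gamma)$ and $V=\sum_k t_kg_G(\cdot,f(z_k),\Gamma)$.
Under either hypothesis the proof therefore gives the identity
\[
2\pi|Q|=I(V\circ f-U,B)+I(V,G\setminus f(B)),
\]
where $e^{-Q}$ is the ratio of the left side of (\ref{lower}) to the right side.
In particular, if the $z_k$ are distinct and some $t_k\ne0$, equality holds in the
theorem exactly when $V\circ f-U$ is constant and $G\setminus f(B)$ has zero area.
Indeed, the zeros of $\nabla V$ are isolated. Earlier descriptions of equality are
in [DP1], [DP2], and the first term of the remainder appears in [GKP].

\vspace{0.4cm} {\bf 2.4. Remark.} It does not matter how the boundary correspondence
treats the endpoints of the arcs. Formula (\ref{green}) persists if $\varphi$ is
required to vanish near all but finitely many points of $\gamma$. To see this, apply
it to $\chi_j\varphi$, where the logarithmic cut-offs $0\le\chi_j\le1$ vanish near the
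exceptional points, $\chi_j\to1$ in $B$, and $I(\chi_j,B)\to0$; the limit is justified
because $\varphi$ is bounded and $\nabla u\in L^2$. Hence for (\ref{lower}) finitely
many points of $\gamma$ may be exempted from the hypothesis, and for (\ref{upper})
the set $f(\partial B\setminus\gamma)\subset\partial G$ may contain finitely many
points of $\Gamma$.

\section{Special cases}

With $n=1$ the theorem gives $|Df|\ge1$ under the first hypothesis and $|Df|\le1$
under the second. With $n=2$ it says that the quadratic form $Q$ in $t_1,t_2$ is
semidefinite. Its determinant is then nonnegative, which removes the parameters.

\vspace{0.4cm} {\bf 3.1. Corollary.} {\it Under either hypothesis of Theorem} 2.1,
{\it for all distinct $z_1,z_2\in B$,}
\[
\left(\log\frac{\delta(z_1,z_2;B,\gamma)}{\delta(f(z_1),f(z_2);G,\Gamma)}\right)^2
\le\log|Df(z_1)|\,\log|Df(z_2)| .
\]

If $\gamma=\partial B$, the second hypothesis is vacuous. For the unit disk, with
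$\Gamma=\partial G$, we have
$\delta(\zeta,z;B,\partial B)=|\zeta-z|/|1-\overline z\zeta|$, and (\ref{upper})
becomes Nehari's inequality.

\vspace{0.4cm} {\bf 3.2. Corollary} [Neh]. {\it If $f$ is a univalent conformal
mapping of the unit disk into itself, then for distinct points $z_k$ of the disk
and real $t_k$}
\[
\prod_{k}\left[\frac{(1-|z_k|^2)|f'(z_k)|}{1-|f(z_k)|^2}\right]^{t_k^2}
\le\prod_{k<l}\left|\frac{(z_k-z_l)(1-\overline{f(z_k)}f(z_l))}
{(1-\overline{z_k}z_l)(f(z_k)-f(z_l))}\right|^{2t_kt_l}.
\]

\section*{References}
\small

\noindent[Dub]\quad \textsc{V.~N.~Dubinin}: {\it Generalized condensers and the
asymptotics of their capacities under a degeneration of some plates},
J. Math. Sci. (N.Y.) {\bf 129} (2005), 3835--3842.

\smallskip\noindent[DP1]\quad \textsc{V.~N.~Dubinin and E.~G.~Prilepkina}: {\it On the
preservation of generalized reduced modulus under some geometric transformations of
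domains in the plane} (Russian), Dal'nevost. Mat. Zh. {\bf 6} (2005), 39--56.

\smallskip\noindent[DP2]\quad \textsc{V.~N.~Dubinin and E.~G.~Prilepkina}: {\it Distortion
theorems for univalent meromorphic functions on an annulus}, Siberian Math. J.
{\bf 51} (2010), 229--243.

\smallskip\noindent[DV]\quad \textsc{V.~N.~Dubinin and M.~Vuorinen}: {\it Robin functions
and distortion theorems for regular mappings}, Math. Nachr. {\bf 283} (2010),
1589--1602; arXiv:math/0702262.

\smallskip\noindent[DuSh]\quad \textsc{B.~Duplantier and S.~Sheffield}: {\it Liouville
quantum gravity and KPZ}, Invent. Math. {\bf 185} (2011), 333--393; arXiv:0808.1560.

\smallskip\noindent[DS]\quad \textsc{P.~L.~Duren and M.~M.~Schiffer}: {\it Robin functions
and energy functionals of multiply connected domains}, Pacific J. Math. {\bf 148}
(1991), 251--273.

\smallskip\noindent[GKP]\quad \textsc{K.~A.~Gulyaeva, S.~I.~Kalmykov and E.~G.~Prilepkina}:
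{\it Extremal decomposition problems in the Euclidean space}, arXiv:1511.01662 (2015).

\smallskip\noindent[Neh]\quad \textsc{Z.~Nehari}: {\it Some inequalities in the theory of
functions}, Trans. Amer. Math. Soc. {\bf 75} (1953), 256--286.

\end{document}
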